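\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\da}{\mathbf{a}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}

\title[Stable blowup for Yang--Mills in Lorenz gauge]{Stable blowup for the Yang--Mills equations in Lorenz gauge in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
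We study the Yang--Mills equations on $\R^{1+3}$ in Lorenz gauge. Selberg and Tesfahun \cite{ST16} proved that this system is locally well-posed at finite energy, and in temporal gauge all smooth solutions are known to be global. We show that global existence fails in Lorenz gauge whenever the Lie algebra of the gauge group is non-abelian. It fails even if the initial potential is in canonical form, that is, purely spatial, divergence free and arbitrarily small in $L^3$. For the group $SU(2)$, the blowup is stable without symmetry assumptions, takes place at a single point, and has an explicit self-similar profile. As a consequence, the data with finite lifespan contain a set that is open and dense in a topology stronger than that of the energy space.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $G$ be a compact Lie group with Lie algebra $\mathfrak g$. A \emph{potential} is a $\mathfrak g$-valued one-form $A=A_\mu dx^\mu$ on the Minkowski space $\R^{1+3}$, and its \emph{curvature} is
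\[
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].
\]
The Yang--Mills equations are
\begin{equation}\label{YM}
\partial^\mu F_{\mu\nu}+[A^\mu,F_{\mu\nu}]=0 .
\end{equation}
They are invariant under the gauge transformations
\[
A\mapsto A^U:=U^{-1}AU+U^{-1}dU,\qquad U:\R^{1+3}\to G,
\]
so they define an evolution only after a gauge is fixed. The classical choices are the temporal gauge $A_0=0$, the Coulomb gauge $\partial^iA_i=0$, and the \emph{Lorenz gauge}
\begin{equation}\label{Lor}
\partial^\mu A_\mu=0 .
\end{equation}
Only the last one is Lorentz invariant. It turns \eqref{YM} into the semilinear wave system
\begin{equation}\label{YML}
\begin{cases}
\ \Box A_\nu=-[A^\mu,\partial_\mu A_\nu]-[A^\mu,F_{\mu\nu}],\\
\ A(0,\cdot)=a,\quad \partial_tA(0,\cdot)=\dot a .
\end{cases}
\end{equation}
We call $\da=(a,\dot a)$ a \emph{Lorenz data set} if it is smooth, compactly supported, and satisfies the constraints
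\begin{equation}\label{constraints}
\dot a_0=\partial^ia_i,\qquad \partial^if_{0i}+[a^i,f_{0i}]=0,\quad\text{where}\quad f_{0i}:=\dot a_i-\partial_ia_0+[a_0,a_i].
\end{equation}
Such data give rise to a unique smooth solution of \eqref{YM}--\eqref{Lor} on a maximal time interval. If in addition $a_0=0$ and $\partial^ia_i=0$, we call $\da$ a \emph{Coulomb data set}.

The energy $\norm{F(t,\cdot)}^2_{L^2}$ is conserved, and it is multiplied by $\lambda^{-1}$ under the scaling
\begin{equation}\label{scaling}
A\mapsto \lambda^{-1}A(\cdot/\lambda),\qquad \lambda>0.
\end{equation}
The problem is thus energy-subcritical, and Eardley and Moncrief \cite{EM82} proved that solutions in temporal gauge are global. In Lorenz gauge, Selberg and Tesfahun \cite{ST16} established local well-posedness at finite energy. However, their time of existence depends on a Sobolev norm of the potential that the energy does not control. This leaves the question of whether the solutions of \eqref{YML} are global as well.

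The question has to be posed with some care. If $U$ is a wave map into $G$, then $U^{-1}dU$ is a flat solution of \eqref{YM}--\eqref{Lor}; this is the classical first order form of the principal chiral model \cite{ZM78}. Let us identify $SU(2)$ with the unit sphere in the quaternions $\HH$, and $\R^3$ with $\Im\HH$. The self-similar wave map of Shatah \cite{Sha88} and Turok and Spergel \cite{TS90} is then
\begin{equation}\label{W}
W(t,x):=\frac{(-t+x)^2}{t^2+|x|^2}.
\end{equation}
Since $W$ is singular at the origin, even the vacuum blows up if it is presented in a bad initial gauge. The real issue is therefore whether blowup can be avoided, either by putting the data in their best gauge, which is the small Coulomb gauge of Uhlenbeck \cite{Uhl82}, or by discarding an exceptional set of data.

\subsection{The main result}
We prove that neither remedy works. We measure data by
\[
\norm{\da}_m:=\norm{a}_{L^3(\R^3)}+\norm{\nabla a}_{H^{m-1}(\R^3)}+\norm{\dot a}_{H^{m-1}(\R^3)},
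\]
and we write $z=(t,x)$ for points of $\R^{1+3}$.

\begin{theorem}\label{Main}
Let $G=SU(2)$. There exists $m\in\mathbb N$ such that for every $\varepsilon>0$ there are a Coulomb data set $\da^0$ with $\norm{\da^0}_m<\varepsilon$ and a number $\delta>0$ with the following property. For every Lorenz data set $\da$ with $\norm{\da-\da^0}_m<\delta$ there is a point $z_*=(T,X)$, $T>0$, such that the solution $A$ of \eqref{YML} is smooth and has bounded curvature on $([0,T]\times\R^3)\setminus\{z_*\}$. Moreover,
\begin{equation}\label{profile}
A=W_*^{-1}dW_*+o\big(|z-z_*|^{-1}\big)\qquad\text{as } z\to z_*,\ t\le T,
\end{equation}
where $W_*(z)=W(L^{-1}(z-z_*))\,p$ for a Lorentz transformation $L$ and a constant $p\in SU(2)$. In particular,
\begin{equation}\label{L3}
\norm{A(t,\cdot)}_{L^3(\R^3)}^3\simeq|\log(T-t)|\qquad\text{as }t\to T^-.
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
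Equip the space of Lorenz data sets and the space of Coulomb data sets with the distance given by $\norm{\cdot}_m$. In each of these spaces the following hold.
\begin{itemize}
\item[i)] If $G=SU(2)$, the data with finite lifespan contain an open and dense set.
\item[ii)] For any compact $G$, either $\mathfrak g$ is abelian and all solutions are global, or the data with finite lifespan are dense.
\end{itemize}
\end{corollary}

\begin{remark}
The gauge of $\da^0$ is canonical. Suppose that $a$ and $a'=a^U$ are both divergence free and small in $L^3$. Then $\Delta U=\partial^iU\,a_i'-a_i\,\partial^iU$, so that
\[
\norm{\nabla U}_{L^3}\lesssim\norm{\Delta U}_{L^{3/2}}\lesssim(\norm{a}_{L^3}+\norm{a'}_{L^3})\norm{\nabla U}_{L^3},
\]
and $U$ is constant.
\end{remark}

\begin{remark}
By \eqref{L3}, the $H^s$ norm of $A(t,\cdot)$ diverges for every $s\ge\frac12$. Hence the finite energy solutions of \cite{ST16} are in general not global. As it must by \cite{EM82}, the singularity disappears in temporal gauge.
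\end{remark}

\begin{remark}
The $L^3$ norm of $a$ is scale invariant, and its smallness comes from our construction. The other two terms in $\norm{\da^0}_m$ are then made small by \eqref{scaling}. We make no claim of smallness, or of density, in the critical space $\dot H^{1/2}\times\dot H^{-1/2}$.
\end{remark}

\subsection{Related results and discussion}
The local theory of \cite{ST16} was extended below the energy regularity by Tesfahun \cite{Tes14} and Pecher \cite{Pec17}. In $1+4$ dimensions, Sterbenz \cite{Ste07} obtained global solutions in Lorenz gauge for small data with additional angular regularity. For the Maxwell--Klein--Gordon system, whose gauge group is abelian, global well-posedness in Lorenz gauge holds for all data of finite energy \cite{ST10}. Apart from the flat examples above, we know of no earlier result that decides the large data question for \eqref{YML}.

The stability of $W$ as a wave map was observed numerically by Bizo\'n, Chmaj and Tabor \cite{BCT00}. For corotational perturbations it was proved in the backward light cone in \cite{Don11,DSA12,CDX16}. Donninger and Moscatelli \cite{DM26} removed the symmetry assumption, using the mode stability result of \cite{WKD25}. Their theorem is the main external input for our stability statement. The construction of $\da^0$, and part ii) of Corollary \ref{Cor}, do not depend on it.

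We need two additions to \cite{DM26}. The first is control outside the light cone. For corotational maps, similarity variables were used outside the cone to exclude further singular points by Biernat, Donninger and Sch\"orkhuber \cite{BDS21} and by Glogi\'c \cite{Glo22}. We do this without symmetry, by means of the damping of high derivatives exploited in \cite{MRRS22,DM26}. The second addition is that the blowup survives the coupling to a potential with nonzero curvature.

\subsection{Some history on the Yang--Mills Cauchy problem}
\emph{Smooth solutions}: Local existence in temporal gauge is due to Segal \cite{Seg79}, and the Lorenz gauge was treated by Ginibre and Velo \cite{GV82}. Global existence in temporal gauge was proved in \cite{EM82}.

\emph{Finite energy}: Klainerman and Machedon \cite{KM95} proved global well-posedness in temporal gauge. They used a null structure that appears in Coulomb gauge, which for large potentials is available only locally \cite{Uhl82}. Oh \cite{Oh15} gave another proof, based on the Yang--Mills heat flow. The Lorenz gauge was proposed in \cite{ST16} because it has a null structure and can also be imposed on all of space for large data. Theorem \ref{Main} shows that this advantage is local in time.

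\subsection{Outline of the proof of the main result}
In Section \ref{S2} we write $A=B^U$, where $B$ is the global solution in temporal gauge. The Lorenz condition becomes a wave maps equation for $U$, with lower order terms given by $B$.

Sections \ref{S3}--\ref{S5} are set in spherical symmetry. We first construct a wave map that comes in from infinity as a shell of bounded thickness and then coincides with $W$. Next, we show that this shell can be emitted by Coulomb data supported near a sphere of large radius $R$. This is a nonlinear effect, since for Maxwell's equations Coulomb data generate no gauge waves at all. We use a rapidly oscillating outgoing Yang--Mills wave whose electric charge is tuned to produce exactly the required shell. The wave is found by solving a characteristic boundary value problem, and its potential has size $R^{-1}$.

In Section \ref{S6} we extend the stability of $W$ to a cone wider than the light cone. In Section \ref{S7} we apply this result along a sequence of shrinking scales, on which $B$ becomes smaller and smaller. Section \ref{S8} contains the proofs of Theorem \ref{Main} and Corollary \ref{Cor}.

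\subsection{Notation and conventions}
The metric is $\operatorname{diag}(-1,1,1,1)$ and $\Box=\partial^\mu\partial_\mu$. Greek indices run from $0$ to $3$, and Latin ones from $1$ to $3$. We write $\partial$ for the spacetime gradient, $|\cdot|$ for Euclidean norms, and $\inner{\cdot,\cdot}$ for the Euclidean inner product on $\HH$. The closed ball of radius $\varrho$ about the origin in $\R^3$ is $\B_\varrho$, and $U[t]:=(U(t,\cdot),\partial_tU(t,\cdot))$. Cauchy data for maps into $\mathbb S^3$ are always smooth and tangent to $\mathbb S^3$. The symbols $\lesssim$ and $\simeq$ have their usual meaning. Until the proof of Corollary \ref{Cor}, $G=SU(2)=\mathbb S^3$ and $\mathfrak g=\Im\HH$.

\section{The gauge transformation as a wave map}\label{S2}
\noindent We use the following form of the global existence theorem.

\begin{theorem}[Eardley--Moncrief \cite{EM82}]\label{EM}
For every Lorenz data set $\da$ there is a unique smooth solution $B$ of \eqref{YM} on $\R^{1+3}$ with $B_0=0$, $B_i(0,\cdot)=a_i$ and $\partial_tB_i(0,\cdot)=f_{0i}$.
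\end{theorem}

The potential $B$ and its curvature solve a semilinear symmetric hyperbolic system with propagation speed one. Hence $B$ is determined on a truncated backward light cone by the data on its base. Moreover, it depends continuously in $C^{j}$ on these data in $H^{j+3}\times H^{j+2}$.

Multiplying the equation $\partial^\mu(B^U)_\mu=0$ by $U$, we see that $B^U$ is in Lorenz gauge if and only if
\begin{equation}\label{WM}
\Box U+\inner{\partial^\mu U,\partial_\mu U}U=-U\,\partial^\mu(\overline U B_\mu U).
\end{equation}
If in addition
\begin{equation}\label{Udata}
U[0]=(1,a_0),
\end{equation}
then $B^U$ has initial potential $a$ and initial electric field $f_{0i}$. It is therefore the solution of \eqref{YML}.

We will consider \eqref{WM} for arbitrary smooth potentials $B$. Solutions with $B=0$ are \emph{wave maps}. The right side of \eqref{WM} is orthogonal to $U$ for every $\HH$-valued $U$. Thus $|U|^2-1$ solves a linear homogeneous wave equation, and the condition $|U|=1$ propagates.

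Let $\phi(z)=z_0+\lambda Lz$, with $L$ a Lorentz transformation, and let $\Omega\in SO(4)$ be given by $\Omega y=p_1yp_2$ with $p_1,p_2\in\mathbb S^3$. Then
\begin{equation}\label{sym}
(U,B)\mapsto(U',B'):=\big(\Omega^{-1}U\circ\phi,\ \overline{p_1}\,(\phi^*B)\,p_1\big)
\end{equation}
maps solutions of \eqref{WM} to solutions. An integer $k\geq13$ will be fixed in Section \ref{S6}, and we set $\norm{B}:=\norm{B}_{C^{k+1}(\R^{1+3})}$. For bounded $\lambda$ and $L$ we have $\norm{B'}\lesssim\lambda\norm B$.

A \emph{past set} over the disc $\{t_0\}\times\B_\varrho$ is a compact set that contains this disc and is a union of backward light cones, truncated at $t=t_0$, with bases in the disc. Solutions with the same data agree on the intersection of two past sets. In particular, if we restart a solution from a spacelike disc in its domain, we obtain an extension of that solution. We also need the standard Cauchy stability estimate.

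\begin{lemma}\label{CS}
Let $\mc D$ be a past set over $\{t_0\}\times\B_\varrho$, and let $(V,B^0)$ be a smooth solution of \eqref{WM} on a neighborhood of $\mc D$ in $\{t\ge t_0\}$. If
\[
\delta:=\norm{U[t_0]-V[t_0]}_{H^k\times H^{k-1}(\B_\varrho)}+\norm{B-B^0}
\]
is small enough, then the solution $U$ of \eqref{WM} exists and is smooth on $\mc D$. For every flat disc $\Sigma\subset\mc D$ of slope at most $\frac12$,
\[
\norm{U-V}_{C^1(\mc D)}+\sum_{|J|\le k}\norm{\partial^J(U-V)}_{L^2(\Sigma)}\lesssim\delta .
\]
The constants depend only on $\mc D$, the neighborhood, and bounds for finitely many derivatives of $V$ and $B^0$.
\end{lemma}
\begin{proof}
The difference $U-V$ solves a semilinear wave equation with polynomial nonlinearity, smooth coefficients, and a source of size $\delta$. Cut off the coefficients and the source outside $\mc D$, and extend the data to $\R^3$. Since $H^{k-1}$ is an algebra, the energy inequality and Gr\"onwall's lemma give a smooth solution of size $O(\delta)$ in $H^k\times H^{k-1}$ on a time slab containing $\mc D$. Time derivatives are estimated from the equation. The bound on $\Sigma$ follows from the energy identity in the past of $\Sigma$. By finite speed of propagation, the modifications have no effect on $\mc D$.
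\end{proof}

\section{Equations in spherical symmetry}\label{S3}
\noindent Let $r=|x|$ and $n=x/r\in\Im\HH$. Consider the potentials that are invariant under $SU(2)$, acting simultaneously by rotations and by conjugation. For $r>0$ they are given by Witten's ansatz \cite{Wit77}
\begin{equation}\label{ansatz}
A=\tfrac12\big(n\,\alpha+w_2\,dn+(w_1-1)\,n\,dn\big).
\end{equation}
Here $\alpha=\alpha_0\,dt+\alpha_1\,dr$ is real, $w=w_1+iw_2$ is complex, and both depend only on $(t,r)$. The gauge transformation $\exp(\theta n/2)$ acts by $(\alpha,w)\mapsto(\alpha+d\theta,e^{i\theta}w)$. Set $D=d-i\alpha$ and $Q:=r^2(\partial_t\alpha_1-\partial_r\alpha_0)$. The Yang--Mills action is a multiple of
\[
\iint\Big(\frac{Q^2}{2r^2}+|D_tw|^2-|D_rw|^2-\frac{(1-|w|^2)^2}{2r^2}\Big)dr\,dt,
\]
and \eqref{YM} is equivalent to
\begin{equation}\label{red}
D_t^2w-D_r^2w=\frac{1-|w|^2}{r^2}w,\qquad \partial_rQ=2\Im(\overline wD_tw),\qquad\partial_tQ=2\Im(\overline wD_rw).
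\end{equation}
The middle equation is the second constraint in \eqref{constraints}. Since $\Delta n=-2n/r^2$ and $\partial^i(n\,\partial_in)=0$, the Lorenz condition becomes
\begin{equation}\label{redLor}
-r^2\partial_t\alpha_0+\partial_r(r^2\alpha_1)=2w_2 .
\end{equation}

Let $\partial_\pm=\partial_t\pm\partial_r$, $\alpha_\pm=\alpha_0\pm\alpha_1$, $D_\pm=\partial_\pm-i\alpha_\pm$, and $q:=D_+w$. Note that $[D_+,D_-]=2iQ/r^2$. The definitions of $Q$ and $q$, together with \eqref{red} and \eqref{redLor}, are equivalent to the system
\begin{align}
\partial_+w&=q+i\alpha_+w,\qquad \partial_+Q=2\Im(\overline wq),\qquad
\partial_+\alpha_-=-\frac{Q+2w_2}{r^2}+\frac{\alpha_+-\alpha_-}{r},\label{out}\\
\partial_-q&=i\alpha_-q+\frac{1-|w|^2-iQ}{r^2}\,w,\qquad
\partial_-\alpha_+=\frac{Q-2w_2}{r^2}+\frac{\alpha_+-\alpha_-}{r},\label{in}
\end{align}
supplemented by
\begin{equation}\label{C}
\mc C:=\partial_-Q+2\Im(\overline wD_-w)=0 .
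\end{equation}
The derivative $D_-w$, which will be large, does not occur in \eqref{out}--\eqref{in}. Every solution of \eqref{out}--\eqref{in} satisfies
\begin{equation}\label{Cprop}
\partial_+\mc C=2\Im\big(\overline w\,(D_-D_+w+D_+D_-w)\big)=0 .
\end{equation}
By applying $\partial_+$ to the last equation in \eqref{in}, we find that $\beta:=\partial_+\alpha_+$ obeys
\begin{equation}\label{beta}
\partial_-\beta=\frac\beta r+\frac{2\Im((\overline w-1)q)-2\alpha_+w_1-2(\alpha_+-\alpha_-)}{r^2}+\frac{6w_2-Q}{r^3}.
\end{equation}

Finally, the flat potential $U^{-1}dU$ with $U=\exp(u\,n)$ corresponds to
\begin{equation}\label{flat}
\alpha=2\,du,\qquad w=e^{2iu},\qquad Q=q=0 .
\end{equation}
In this case \eqref{redLor} is the corotational wave maps equation
\begin{equation}\label{cor}
u_{tt}-u_{rr}-\frac2ru_r+\frac{\sin 2u}{r^2}=0 .
\end{equation}
The map $W$ equals $\exp(u_*n)$, where $u_*(t,r):=2\arg(-t+ir)\in(0,2\pi)$ for $r>0$.

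\section{Construction of the incoming gauge wave}\label{S4}
\noindent We now connect the constant map to $W$. For this we treat $r$ as the evolution variable in \eqref{cor}.

\begin{lemma}\label{pulse}
There is a smooth solution $u$ of \eqref{cor} on $\R\times(0,\infty)$ such that $\exp(un)$ is smooth outside the half-line $\{t\ge0,\ x=0\}$,
\[
u=0\quad\text{for }t+r\le-2,\qquad u=u_*\quad\text{for }t-r\ge-1,
\]
and
\begin{equation}\label{decay}
|\partial_+u|+|\partial_+^2u|\lesssim r^{-1}\qquad\text{for }r\ge1,\ t+r\le1 .
\end{equation}
\end{lemma}
\begin{proof}
We begin near the axis. Write $u=r\tilde u$ and $h=r^{-1}\partial_r(r^2u)$, so that
\begin{equation}\label{avg}
\tilde u(t,r)=\frac12\int_0^1(1-s^2)\,h_r(t,sr)\,ds .
\end{equation}
The operator $r^{-1}\partial_r r^2$ is injective on functions that are smooth up to $r=0$. Applying it to \eqref{cor}, we obtain the equivalent equation
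\begin{equation}\label{h}
h_{rr}-h_{tt}=-4\Big(\frac{\sin(r\tilde u)}{r}\Big)^2(h-2r\tilde u).
\end{equation}
Choose $c\in C_c^\infty(\R)$ with $c(t)=0$ for $t\le-2$ and $c(t)=2/|t|$ for $-1\le t\le-\frac14$. We prescribe $h(t,0)=0$ and $h_r(t,0)=3c(t)$.

The right side of \eqref{h} is a smooth function of $(r,h,\tilde u)$. By \eqref{avg}, each $C^j$ norm of $\tilde u$ is bounded by that of $h_r$. Hence Picard iteration with d'Alembert's formula gives a unique smooth solution for $|r|\le r_0$, for some $r_0\in(0,\frac18)$. By uniqueness $h$ is odd in $r$. So $\tilde u$ is even, and $\exp(un)=\exp(\tilde u\,x)$ is smooth.

The average \eqref{avg} respects domains of dependence, and $\partial_ru_*(t,0)=2/|t|$ for $t<0$. Therefore $u=0$ for $t+r\le-2$, and $u=u_*$ for $-1+r\le t\le-\frac14-r$. We redefine $u:=u_*$ for $t\ge-\frac12$.

For $r\ge r_0$ the function $y=ru$ has to solve
\[
y_{rr}-y_{tt}=r^{-1}\sin(2y/r).
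\]
The nonlinearity is globally Lipschitz, so the solution extends to all $r\geq r_0$. The two identities for $u$ persist by finite speed of propagation.

In the coordinates $\sigma=r-t$ and $v=r+t$, the equation reads $4y_{\sigma v}=r^{-1}\sin(2y/r)$. For $\sigma\geq4$ let $M(\sigma):=\max_{-2\le v\le1}|y_v|$. Since $y=0$ at $v=-2$, we have $|y|\le3M$ on this interval, and hence $|y_{\sigma v}|\lesssim\sigma^{-2}M$. By Gr\"onwall's lemma, $M$ is bounded. It follows that $|y_{\sigma vv}|\lesssim\sigma^{-2}$, so $y_{vv}$ is bounded too. This proves \eqref{decay}.
\end{proof}

\section{Construction of the initial data}\label{S5}
\noindent For $R>0$ let $z_R:=(R,0)$ and $\mc N_R:=\{0\le t<R+|x|\}$. The goal of this section is the following result.

\begin{proposition}\label{data}
For all large $R$ there is a Coulomb data set $\da^R=(a^R,\dot a^R)$, supported in $\{R-3\le|x|\le R+10\}$, with
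\[
\norm{a^R}_{L^3}\lesssim R^{-1/3},
\]
and with the following property. Let $B^R$ be the solution from Theorem \ref{EM}. Then the solution $U^R$ of \eqref{WM}--\eqref{Udata} is smooth on $\mc N_R$, and
\begin{equation}\label{tip}
(B^R)^{U^R}=(W^{-1}dW)(\cdot-z_R)\qquad\text{on }\mc N_R\cap\{|z-z_R|<\tfrac12\}.
\end{equation}
\end{proposition}

Let $A^\flat$ be the flat solution \eqref{flat} built from $u(t-R,r)$, with $u$ from Lemma \ref{pulse}. It vanishes for $t+r\le R-2$. To obtain Coulomb data, we modify it in the triangle
\[
\Delta:=\{t\ge0,\ r-t\ge R-4,\ r+t\le R+1\}.
\]
We call $\{t=0\}$ the \emph{base} and $\{r-t=R-4\}$ the \emph{left edge} of $\Delta$.

\begin{lemma}\label{triangle}
Let $\rho:\R\to[1,2]$ be smooth, with $\rho=1$ on $(-\infty,R-3]$ and $\rho=2$ on $[R-2,\infty)$. For large $R$ there is a smooth solution of \eqref{red}--\eqref{redLor} on $\Delta$ which agrees with $A^\flat$ for $r-t\le R-3$, and which on the base satisfies
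\[
\alpha_0=\partial_t\alpha_0=0,\qquad w=\rho e^{i\varphi}.
\]
Here $\varphi$ is smooth, real, and zero for $r\le R-2$.
\end{lemma}
\begin{proof}
We regard \eqref{out}, \eqref{in} and \eqref{beta} as a system for the independent unknowns $Y=(\alpha_+,\beta,q)$ and $Z=(\alpha_-,Q,w)$. On the left edge we give $Y$ the values that it has for $A^\flat$. By \eqref{decay},
\begin{equation}\label{edge}
|\alpha_+|+|\beta|\lesssim R^{-1},\qquad q=0\qquad\text{on the left edge.}
\end{equation}
On the base we impose
\begin{equation}\label{bc}
\alpha_-=-\alpha_+,\qquad Q=\psi-8\varphi,\qquad w=\rho e^{i\varphi},
\end{equation}
where $\psi(r)$ and $\varphi(r)$ are determined by
\begin{equation}\label{bc2}
\psi'=2\rho^2\alpha_++2\Im(\overline wq),\quad\psi(R-4)=0,\qquad 8\varphi-4\sin\varphi=\psi-r^2\beta-2r\alpha_+ .
\end{equation}
The function $\varphi\mapsto8\varphi-4\sin\varphi$ has a smooth, odd, globally Lipschitz inverse. This is the reason for raising $|w|$ to $2$: with $|w|=1$ we would have to invert $2\varphi-2\sin\varphi$.

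\emph{Existence.} Consider the bounds
\begin{equation}\label{box}
|\alpha_\pm|,\,|\beta|,\,|q|\le R^{-1/2},\qquad|Q|\le R^{5/4},\qquad|w|\le3 .
\end{equation}
On the right sides of \eqref{out}, \eqref{in}, \eqref{beta} and of the equation for $\psi$, replace each unknown by a smooth compactly supported function of it. We choose this function to be the identity in the range \eqref{box}, and to be bounded by twice the corresponding bound. By Lemma \ref{Volterra}, the modified problem has a smooth solution on $\Delta$.

The size of $\Delta$ is independent of $R$, and $r\simeq R$ on $\Delta$. The modified right side of \eqref{beta} is $O(R^{-3/2})$, and those of the equations for $\alpha_\pm$ and $q$ are $O(R^{-3/4})$. So \eqref{edge} and \eqref{bc} give
\[
\beta=O(R^{-1}),\qquad\alpha_\pm,\,q=O(R^{-3/4}).
\]
From \eqref{bc2} we get $\psi=O(1)$ and $\varphi=O(R)$. The modified right sides of the equations for $w$ and $Q$ are $O(R^{-1/2})$, and hence
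\[
Q=O(R),\qquad |w|\le2+O(R^{-1/2}).
\]
For large $R$ the bounds \eqref{box} thus hold, and we have solved the unmodified problem.

The difference $\beta-\partial_+\alpha_+$ solves $\partial_-y=y/r$ and vanishes on the left edge, to which $\partial_+$ is tangent. Therefore $\beta=\partial_+\alpha_+$.

\emph{Consequences of uniqueness.} On $\Delta\cap\{r-t\le R-3\}$ the flat solution satisfies all equations and boundary conditions, with $\psi=\varphi=0$. So the two solutions agree there. On $\Delta\cap\{r+t\le R-2\}$ the data on the left edge vanish. The problem is then invariant under
\[
(\alpha_\pm,\beta,Q,\psi,\varphi,w,q)\mapsto(-\alpha_\pm,-\beta,-Q,-\psi,-\varphi,\overline w,\overline q),
\]
and consequently
\begin{equation}\label{real}
\alpha_\pm=\beta=Q=\psi=\varphi=0\quad\text{and}\quad w,q\in\R\qquad\text{for }r+t\le R-2 .
\end{equation}

\emph{The remaining equation.} On the base we have $\alpha_0=0$ and $\alpha_1=\alpha_+$. By \eqref{real}, $8\varphi'=2\rho^2\varphi'$ on the whole base. Hence \eqref{bc} and \eqref{bc2} give
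\[
\partial_rQ=2\Im(\overline wq)-2\rho^2(\varphi'-\alpha_1)=2\Im\big(\overline w(q-D_rw)\big).
\]
Since $\partial_-=\partial_+-2\partial_r$ and $D_-w=q-2D_rw$, this says that $\mc C=0$ on the base. By \eqref{Cprop}, equation \eqref{C} holds on $\Delta$.

\emph{The Coulomb condition.} On the base we have
\[
Q+2w_2=r^2\beta+2r\alpha_+ .
\]
This follows from \eqref{bc} and \eqref{bc2} where $\rho=2$, and from \eqref{real} elsewhere. The last equation in \eqref{out} now yields $\partial_+\alpha_-=-\beta$, that is, $\partial_+\alpha_0=0$. As $\alpha_0$ vanishes on the base, so does $\partial_t\alpha_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{data}]
We glue $A^\flat$ and the solution from Lemma \ref{triangle} along their overlap. This gives a smooth solution $A$ of \eqref{YM}--\eqref{Lor} on
\[
\mc K:=\mc N_R\cap\{t+r\le R+1\}.
\]
It equals the right side of \eqref{tip} for $|z-z_R|<\frac12$. Its data vanish for $r\le R-3$, and by \eqref{red} and \eqref{redLor} they satisfy
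\begin{equation}\label{cons}
\alpha_0=\partial_t\alpha_0=0,\qquad r^2\alpha_1=2\int_0^rw_2\,dr',\qquad \partial_rQ=2\Im(\overline ww_t),\qquad r^2\partial_t\alpha_1=Q .
\end{equation}

We extend the data to $r>R+1$, keeping \eqref{cons}. First, extend $\varphi$ smoothly so that it vanishes for $r\ge R+9$ and $\int_{R-2}^{R+9}\sin\varphi\,dr=0$. This is possible because the integral over $[R-2,R+1]$ is at most $3$ in modulus. Let $w=2e^{i\varphi}$ on $[R+1,R+9]$. Let $w$ decrease through real values to $1$ on $[R+9,R+10]$, and put $w=1$ afterwards. Next, extend $Q$ and $\Re(\overline ww_t)$ smoothly so that they vanish for $r\ge R+10$. Since $w$ has no zeros, \eqref{cons} determines the remaining functions.

The result is a Coulomb data set $\da^R$ with the stated support. We have $|w|\le2$ and $\alpha_1=O(R^{-2})$. By \eqref{ansatz}, $|a^R|\lesssim R^{-1}$ on a set of volume $O(R^2)$, which gives the $L^3$ bound.

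It remains to construct $U^R$. On $\mc K$ let $U^R$ solve $\partial_tU=UA_0$ with $U(0,\cdot)=1$. Then $U^R=\exp(\theta n/2)$ with $\theta=\int_0^t\alpha_0\,dt'$. Transforming $A$ by the inverse of $U^R$ gives a solution in temporal gauge with the same data as $B^R$. Hence $A=(B^R)^{U^R}$ on $\mc K$.

By uniqueness, $B^R$ has the form \eqref{ansatz} everywhere, say with coefficients $(\alpha^B,w^B)$. For $U=\exp(\theta n/2)$, equation \eqref{WM} reads
\[
-r^2\theta_{tt}+\partial_r(r^2\theta_r)=2\Im(e^{i\theta}w^B)-\partial_r(r^2\alpha_1^B).
\]
On $\mc N_R\cap\{t+r\ge R+\frac12\}$ we have $r>\frac14$. There this is a regular one-dimensional wave equation whose nonlinearity is globally Lipschitz in $\theta$. We solve it in that whole region, with $\theta=\theta_t=0$ at $t=0$, and with the values of $\theta$ from $\mc K$ on $t+r=R+\frac12$. The data are compatible to all orders at the corner, as they come from a smooth solution near it. The solution is therefore smooth. It agrees with the previous $\theta$ on the overlap with $\mc K$, and so extends $U^R$ to $\mc N_R$.
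\end{proof}

\section{Stability beyond the light cone}\label{S6}
\noindent From now on no symmetry is assumed. For $z_*=(T,X)$ and $s,\varrho>0$ we define
\[
\norm{V}_{z_*,s,\varrho}:=\big\|V(z_*+s\,\cdot)[-1]\big\|_{H^k\times H^{k-1}(\B_\varrho)} .
\]
This is the norm of the Cauchy data at time $T-s$ in the similarity variable $(x-X)/s$. We quote the case $d=3$ of \cite[Theorem 1.1]{DM26}. We have shifted time by one unit and absorbed the rotations of the domain into those of the target.

\begin{theorem}[Donninger--Moscatelli]\label{DM}
For every sufficiently large integer $k$ there are constants $\delta_*,\kappa,C>0$ such that the following holds. If the data $V[-1]$ satisfy $\norm{V-W}_{0,1,2}\le\delta_*$, then there are $z_*=(T,X)\in(-1,1]\times\B_1$, a boost $L$ with $|L|\le C$, and $\Omega\in SO(4)$, such that the wave map $V$ exists on $\{-1\le t<T,\ |x-X|\le T-t\}$ and
\begin{equation}\label{DMest}
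\norm{V-W_*}_{z_*,s,1}\le Cs^\kappa\quad\text{for }0<s\le1+T,\qquad W_*:=\Omega W(L^{-1}(\cdot-z_*)).
\end{equation}
\end{theorem}

We fix such a $k\ge13$, and we may assume that $\kappa\le\frac12$. In this section we prove the following refinement.

\begin{proposition}\label{wide}
There is $\gamma\in(0,1)$ such that the following holds for all small $\delta>0$. If $\norm{V-W}_{0,1,6}\le\delta$, then the wave map $V$ exists on $\{-1\le t<T,\ |x-X|\le5(T-t)\}$, and for $0<s\le1+T$,
\[
|z_*|+|L-I|+|\Omega-I|\lesssim\delta^\gamma,\qquad\norm{V-W_*}_{z_*,s,5}\lesssim\min\{\delta^\gamma,s^\kappa\}.
\]
\end{proposition}

The map $W$ is homogeneous of degree zero and analytic outside the origin. A direct computation gives
\begin{equation}\label{Wfacts}
4\le|z|^2|\partial W|^2\le12,\qquad\inner{\partial^\mu W,\partial_\mu W}=\frac{12t^2-4r^2}{|z|^4}.
\end{equation}

\begin{lemma}\label{rigid}
Let $L$ be a boost and $\Omega\in SO(4)$.
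\begin{itemize}
\item[i)] If $\Omega W(L^{-1}\cdot)=W$ on $\{|x|<-t\}$, then $L=I$ and $\Omega=I$.
\item[ii)] There is $c_0\in(0,\frac12)$ such that whenever $|\zeta|+|L-I|+|\Omega-I|\le2c_0$,
\[
\norm{W(\zeta+\cdot)-\Omega W(L^{-1}\cdot)}_{0,1,5}\simeq|\zeta|+|L-I|+|\Omega-I| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
On the hyperboloid $t=-\sqrt{1+r^2}$, the scalar in \eqref{Wfacts} equals $(12+8r^2)/(1+2r^2)^2$. It is maximal only at $r=0$. In the situation of i), $L$ therefore fixes the time axis, so $L=I$. The values of $W$ on the cone span $\HH$, and thus $\Omega=I$.

For ii) it suffices to check that the differential at $(0,I,I)$ is injective. Let $K$ generate a boost and let $\omega\in\mathfrak{so}(4)$. Suppose that $\zeta\cdot\partial W+(Kz)\cdot\partial W-\omega W$ has zero data on $\{-1\}\times\B_5$. This function solves the linearized equation. Hence it vanishes on an open set, and by analyticity everywhere. Separating the degrees of homogeneity, we get
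\[
\zeta\cdot\partial W=0,\qquad (Kz)\cdot\partial W=\omega W .
\]
The first identity forces $\zeta=0$, as $\partial W$ is unbounded only at the origin. The second gives $W(e^{\theta K}z)=e^{\theta\omega}W(z)$ for all $\theta\in\R$. By i), $K=0$ and $\omega=0$.
\end{proof}

For a smooth function $\chi$ and for $\varrho\ge1$, $j\ge1$, put
\[
e_j(s):=s^{2j-3}\sum_{|J|=j-1}\int_{|x-X|\le\varrho s}|\partial\partial_x^J\chi(T-s,x)|^2dx .
\]
The domain of integration shrinks at least at the speed of light. The energy identity therefore yields
\begin{equation}\label{energy}
-se_j'\le-(2j-3)e_j+2s^{2j-2}\sum_{|J|=j-1}\int_{|x-X|\le\varrho s}|\partial\partial_x^J\chi|\,|\partial_x^J\Box\chi|\,dx .
\end{equation}

\begin{lemma}\label{growth}
For each $M$ there is $N$ with the following property. Let $U$ solve \eqref{WM} with $\norm B\le1$, and let $V$ be a wave map. Suppose that $\norm U_{z_*,s,5}$ and $\norm V_{z_*,s,5}$ are at most $M$ for $s_1\le s\le s_2$, where $s_2\le2$. Then for these $s$,
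\[
\norm{U-V}_{z_*,s,5}\lesssim s^{-N}\big(\norm{U-V}_{z_*,s_2,5}+\norm B\big).
\]
\end{lemma}
\begin{proof}
Let $\chi=U-V$ and $\varrho=5$. Let $E$ be the sum of $e_1,\dots,e_k$ and of $s^{-3}\int_{|x-X|\le5s}|\chi|^2$. Then $E\simeq\norm\chi^2_{z_*,s,5}$. After rescaling by $s$, the potential has norm $O(\norm B)$. Since $H^{k-1}(\B_5)$ is an algebra, \eqref{energy} gives $-sE'\lesssim E+\norm B^2$. Now apply Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wide}]
\emph{Step 1: $(z_*,L,\Omega)\to(0,I,I)$ as $\delta\to0$.} Take a sequence $V_j$ whose data tend to $W[-1]$ on $\B_6$. After passing to a subsequence, the parameters converge to some $(z_\infty,L_\infty,\Omega_\infty)$, where $z_\infty=(T_\infty,X_\infty)$. By Lemma \ref{CS}, $V_j\to W$ in $C^1$ on every past set over $\{-1\}\times\B_6$ that avoids the origin.

By \eqref{DMest} and \eqref{Wfacts}, $\partial V_j$ is unbounded near the tip of its cone. So the closed backward cone of $z_\infty$ must contain the origin, that is, $T_\infty\ge|X_\infty|$. Each point $(t,0)$ with $-1<t<0$ then lies in the cone of $V_j$ for large $j$. Hence \eqref{DMest} gives
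\[
2/|t|\le|\partial W(t,0)|\lesssim(T_\infty-t)^{-1}.
\]
It follows that $z_\infty=0$. Now let $j\to\infty$ in \eqref{DMest}, and then $s\to0$. By homogeneity, $W=\Omega_\infty W(L_\infty^{-1}\cdot)$ on $\{|x|<-t\}$. Lemma \ref{rigid} completes the step.

\emph{Step 2: decay on a slightly wider cone.} Let $\chi=V-W_*$ and $\varrho=1+\eta$, with $\eta\in(0,1)$ to be chosen. Let $\ell(s)$ be defined like $\norm\chi_{z_*,s,\varrho}$, but with $k-1$ in place of $k$. The shell $\B_{1+\eta}\setminus\B_1$ has volume $O(\eta)$. By \eqref{DMest}, H\"older's inequality and the embedding $H^1\subset L^6$, we have $\ell\lesssim s^\kappa+\eta^{1/3}(\ell+\sqrt{e_k})$. For small $\eta$ this gives
\begin{equation}\label{ell}
\ell\lesssim s^\kappa+\eta^{1/3}\sqrt{e_k}.
\end{equation}

We work under the bootstrap assumption $\norm\chi_{z_*,s,\varrho}\le c_1$. By \eqref{Wfacts} and Step 1, we can fix $c_1$ so small that this implies $s|\partial V|\le5$. For $|J|=k-1$ we write
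\[
\partial_x^J\Box\chi=-2\inner{\partial^\mu V,\partial_\mu\partial_x^J\chi}V+\mc R_J .
\]
By the Leibniz rule and the Sobolev embedding, the rescaled $L^2$ norm of $\mc R_J$ is $O(\ell)$. Thus \eqref{energy} gives
\[
-se_k'\le-(2k-3)e_k+20e_k+C\ell\sqrt{e_k}.
\]
Since $k\ge13$, we can use \eqref{ell} and fix $\eta$ so small that $-se_k'\le-2e_k+Cs^{2\kappa}$. For $s\le s_0$ we obtain
\begin{equation}\label{thin}
\norm\chi_{z_*,s,1+\eta}\lesssim\frac s{s_0}\norm\chi_{z_*,s_0,1+\eta}+s^\kappa .
\end{equation}
We choose first $s_0$ and then $\delta$ small. By Lemma \ref{CS} and Step 1, the bound \eqref{thin} is then below $c_1/2$. This closes the bootstrap. So $V$ exists on the widened cone, and $\norm\chi_{z_*,s,1+\eta}\lesssim s^\kappa$.

\emph{Step 3: decay on the cone of aperture $5$.} Let $s'=4s/\eta$. The disc of radius $5s$ at time $T-s$ lies in the domain of dependence of the disc of radius $(1+\eta)s'$ at time $T-s'$. We rescale by $s'$ and apply Lemma \ref{CS} with reference solution $\Omega W(L^{-1}\cdot)$. This gives existence, and
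\begin{equation}\label{five}
\norm{V-W_*}_{z_*,s,5}\lesssim s^\kappa
\end{equation}
for $s$ below a fixed constant. For the remaining $s$, both follow from Step 1 and Lemma \ref{CS} with reference solution $W$.

\emph{Step 4: the parameters.} By \eqref{five}, the norms $\norm V_{z_*,s,5}$ are bounded. So are the norms $\norm W_{z_*,s,5}$ for $s\ge2|z_*|$. Let $M-1$ bound both, and take $N$ from Lemma \ref{growth}. For $s\ge2|z_*|$ we get
\[
\norm{V-W}_{z_*,s,5}\lesssim\delta s^{-N},\qquad\text{and so}\qquad\norm{W-W_*}_{z_*,s,5}\lesssim\delta s^{-N}+s^\kappa .
\]
Let $s_\delta=\delta^{1/(N+\kappa)}$ and $s=\max\{s_\delta,|z_*|/c_0\}$. By Step 1, $s\to0$ as $\delta\to0$. Lemma \ref{rigid} with $\zeta=z_*/s$ gives
\[
|z_*|/s+|L-I|+|\Omega-I|\lesssim s^\kappa .
\]
For small $\delta$ this excludes $s=|z_*|/c_0$. Hence $s=s_\delta$, and the left side is $O(\delta^\gamma)$ with $\gamma=\kappa/(N+\kappa)$. For $s\ge s_\delta$, both $\norm{V-W}_{z_*,s,5}$ and $\norm{W-W_*}_{z_*,s,5}$ are now $O(\delta^\gamma)$. For $s\le s_\delta$ we have $s^\kappa\le\delta^\gamma$. Together with \eqref{five}, this proves the proposition.
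\end{proof}

\section{Stability in the presence of curvature}\label{S7}
\noindent We return to equation \eqref{WM}. Let $P:=2+2N/\kappa$, with $N$ from Step 4 above.

\begin{proposition}\label{forced}
Let $\delta_0>0$ be small enough, and suppose that $\norm{U-W}_{0,1,6}\le\delta_0$ and $\norm B\le\delta_0^P$. Then there are $z_\infty=(T,X)$ with $|z_\infty|\lesssim\delta_0^\gamma$, a Lorentz transformation $L_\infty$, and $\Omega_\infty\in SO(4)$, such that the solution $U$ of \eqref{WM} is smooth on
\[
\{-1\le t\le T,\ |x|\le4-t\}\setminus\{z_\infty\}.
\]
Moreover, with $W_\infty:=\Omega_\infty W(L_\infty^{-1}(\cdot-z_\infty))$,
\begin{equation}\label{asym}
|U-W_\infty|+|z-z_\infty|\,|\partial(U-W_\infty)|\to0\qquad\text{as }z\to z_\infty,\ t\le T .
\end{equation}
\end{proposition}

We prove this by iterating the next lemma. The set
\[
\mc D:=\{-1\le t\le|x|-\tfrac1{10},\ |x|\le4-t\}
\]
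is a past set over $\{-1\}\times\B_5$, and it avoids the origin.

\begin{lemma}\label{step}
Let $\delta$ be small, $\lambda:=\delta^{2/\kappa}$, $\norm{U-W}_{0,1,6}\le\delta$ and $\norm B\le\delta^P$. Then there are $z_*$, $L$ and $\Omega$ with $|z_*|+|L-I|+|\Omega-I|\lesssim\delta^\gamma$ such that the following hold.
\begin{itemize}
\item[i)] For $2\lambda\le s\le\frac12$, the solution $U$ exists on $z_*+s\mc D$, and
\[
\norm{U(z_*+s\,\cdot)-W}_{C^1(\mc D)}\lesssim\delta^\gamma.
\]
\item[ii)] The pair $(U',B')$ given by \eqref{sym} with $\phi(z)=z_*+\lambda Lz$ satisfies
\[
\norm{U'-W}_{0,1,6}\le\delta/2,\qquad\norm{B'}\le(\delta/2)^P .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $V$ be the wave map with $V[-1]=U[-1]$, and take $z_*=(T,X)$, $L$, $\Omega$ from Proposition \ref{wide}. By Lemma \ref{growth} and a continuity argument, $U$ exists on the cone of aperture $5$ up to time $T-2\lambda$, and
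\[
\norm{U-V}_{z_*,s,5}\lesssim\lambda^{-N}\delta^P=\delta^2\qquad\text{for }2\lambda\le s\le1+T .
\]
Hence $\norm{U-W_*}_{z_*,s,5}$ is $O(\delta^\gamma)$ for these $s$, and it is $O(\delta^2)$ for $s=2\lambda$.

We rescale by $s$ and apply Lemma \ref{CS} on $\mc D$, with reference solution $\Omega W(L^{-1}\cdot)$. This gives i). For $s=2\lambda$ we use the disc $\Sigma=\frac12L(\{-1\}\times\B_6)$, which lies in $\mc D$ because $L$ is close to $I$. We obtain $\norm{U'-W}_{0,1,6}\lesssim\delta^2$. Finally, $\norm{B'}\lesssim\lambda\delta^P$. For small $\delta$ these two bounds imply ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{forced}]
We apply Lemma \ref{step} successively with $\delta_j=2^{-j}\delta_0$, and denote the parameters of step $j$ by $\lambda^{(j)},z^{(j)},L^{(j)},\Omega^{(j)}$. The $j$-th iterate is $U_j=\Omega_j^{-1}U(z_j+\Lambda_jL_j\,\cdot)$, where $(z_0,\Lambda_0,L_0,\Omega_0)=(0,1,I,I)$ and
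\begin{gather*}
z_{j+1}=z_j+\Lambda_jL_jz^{(j)},\qquad\Lambda_{j+1}=\Lambda_j\lambda^{(j)},\\
L_{j+1}=L_jL^{(j)},\qquad\Omega_{j+1}=\Omega_j\Omega^{(j)} .
\end{gather*}
Since $\delta_j^\gamma$ decays geometrically, $z_j$, $L_j$ and $\Omega_j$ converge, and
\begin{equation}\label{tails}
\Lambda_j^{-1}|z_\infty-z_j|+|L_\infty-L_j|+|\Omega_\infty-\Omega_j|\lesssim\delta_j^\gamma .
\end{equation}

The half shell $\mc S:=\{t\le0,\ \frac18\le|z|\le\frac12\}$ lies in the interior of $\mc D$. For $y\in\mc S$ and $2\Lambda_{j+1}\le\sigma\le\Lambda_j/2$ we have
\[
U(z_\infty+\sigma y)=\Omega_jU_j\Big(z^{(j)}+\frac\sigma{\Lambda_j}y'\Big),\qquad y':=L_j^{-1}\Big(y+\frac{z_\infty-z_{j+1}}\sigma\Big).
\]
By \eqref{tails}, $y'$ is an interior point of $\mc D$, and $|y'-L_\infty^{-1}y|\lesssim\delta_j^\gamma$. Part i) of Lemma \ref{step} therefore shows that $U$ is smooth, and that the expression in \eqref{asym} is $O(\delta_j^\gamma)$, on
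\[
\{t\le T,\ \Lambda_{j+1}/4\le|z-z_\infty|\le\Lambda_j/4\}.
\]
These sets cover $\{t\le T,\ 0<|z-z_\infty|\le\frac14\}$. The rest of the region in the statement is contained in $\mc D$, where Lemma \ref{CS} applies directly.
\end{proof}

\section{Return to the Yang--Mills potential}\label{S8}
\noindent It remains to combine Propositions \ref{data} and \ref{forced}.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $m=k+4$, and fix $R$ so large that $\norm{a^R}_{L^3}<\varepsilon/2$. The scaling \eqref{scaling} acts as a homeomorphism on data sets. It preserves $\norm a_{L^3}$, and it sends the other two terms of $\norm\da_m$ to zero as $\lambda\to\infty$. We may thus take for $\da^0$ a rescaling of $\da^R$, and it suffices to treat data $\da$ close to $\da^R$.

First we look at $U^R$ near $z_R$. On $\{t<R,\ |z-z_R|<\frac12\}$ put $\Pi:=W(\cdot-z_R)\,(U^R)^{-1}$. By \eqref{tip} we have $d\Pi=\Pi B^R$. Hence all derivatives of $\Pi$ are bounded, and $\Pi$ has a limit $p_0$ at $z_R$. By the homogeneity of $W$,
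\[
\norm{p_0U^R(z_R+s\,\cdot)-W}_{0,1,6}\to0\qquad\text{as }s\to0 .
\]
Multiply $B^R$ by a cutoff function that equals one for $|z-z_R|\le1$ and vanishes for $|z-z_R|\geq2$. The potential that \eqref{sym} associates with $p_0U^R(z_R+s\,\cdot)$ then has norm $O(s)$. We fix $s_0<\frac1{10}$ for which this pair satisfies the hypotheses of Proposition \ref{forced} with strict inequalities.

Now let $\da$ be close to $\da^R$, and let $B$ and $U$ be as in Section \ref{S2}. The norm $\norm\cdot_m$ controls the $H^m\times H^{m-1}$ norm on all balls of a given radius. So $B$ is close to $B^R$ in $C^{k+1}$ for $|t|\le R+2$. By Lemma \ref{CS}, $U$ exists and is close to $U^R$ on
\begin{equation}\label{outer}
\big\{0\le t\le\min\{R+1,\ R-s_0+|x|\}\big\}.
\end{equation}
This set is unbounded, but the smallness condition is uniform, because $B^R=0$ and $U^R=1$ for $|x|\ge R+10+t$.

The set \eqref{outer} contains the disc $\{R-s_0\}\times\B_{6s_0}$. For small $\delta$, Proposition \ref{forced} thus applies to $p_0U(z_R+s_0\,\cdot)$, with $B$ cut off as above. It provides a point $z_*=(T,X)$ with $|z_*-z_R|\lesssim s_0\delta_0^\gamma$. The region of that proposition, scaled back, covers together with \eqref{outer} the set $([0,T]\times\R^3)\setminus\{z_*\}$.

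On this set $A=B^U$ is the smooth solution of \eqref{YML}. Its curvature is conjugate to that of $B$, and is therefore bounded. Since $A=U^{-1}dU+O(1)$, the expansion \eqref{profile} follows from \eqref{asym}. Here we use that a constant left factor of $W_*$ does not change $W_*^{-1}dW_*$. By \eqref{Wfacts}, $|A|\simeq|z-z_*|^{-1}$ near $z_*$. Away from $z_*$ the potential is bounded and has bounded support, and \eqref{L3} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
In the preceding proof, the construction of $A$ on the backward light cone of $z_*$ uses the closeness of the data only on a fixed ball. Hence there is a ball $\B_\varrho\supset\operatorname{supp}\da^0$ such that every Lorenz data set which is close enough to $\da^0$ in $H^m\times H^{m-1}(\B_\varrho)$ has finite lifespan.

Let $\da$ be any Lorenz or Coulomb data set. Translate $\da^0$ so that the translated ball misses the support of $\da$, and add it to $\da$. The supports are disjoint, so the sum is a data set of the same kind. Its distance from $\da$ is less than $\varepsilon$, and all data near it have finite lifespan. This proves i).

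If $\mathfrak g$ is abelian, then \eqref{YML} is the linear wave equation. Otherwise $\mathfrak g$ contains a subalgebra isomorphic to $\mathfrak{su}(2)$. The inclusion maps $\da^0$ to a small Coulomb data set with finite lifespan. Adding a distant translate of it to $\da$, we obtain ii) by finite speed of propagation.
\end{proof}

\appendix
\section{A characteristic boundary value problem}
\noindent In the coordinates $\sigma=r-t$ and $v=r+t$ we have $\partial_-=-2\partial_\sigma$ and $\partial_+=2\partial_v$. The problem in Lemma \ref{triangle} is then posed on a triangle $\Delta=\{c\le\sigma\le v\le c'\}$ and has the form
\begin{equation}\label{V}
\begin{aligned}
Y(\sigma,v)&=Y_0(v)+\int_c^\sigma\Phi_1(Y,Z)(\sigma',v)\,d\sigma',\\
\psi(\sigma)&=\int_c^\sigma\Phi_2(Y,Z)(\sigma',\sigma')\,d\sigma',\\
Z(\sigma,v)&=\Phi_3\big(Y(\sigma,\sigma),\psi(\sigma)\big)+\int_\sigma^v\Phi_4(Y,Z)(\sigma,v')\,dv' .
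\end{aligned}
\end{equation}
Here $Y_0$ and the $\Phi_i$ are smooth, and the $\Phi_i$ may also depend on the point at which they are evaluated.

\begin{lemma}\label{Volterra}
The system \eqref{V} has at most one continuous solution on each of the sets $\Delta\cap\{v\le c''\}$ and $\Delta\cap\{\sigma\le c''\}$. If the $\Phi_i$ are globally Lipschitz in the unknowns, then it has a smooth solution on $\Delta$.
\end{lemma}
\begin{proof}
Assume first that the $\Phi_i$ are globally Lipschitz. Consider the norm
\[
\sup_\Delta e^{-\Lambda(\sigma+v)}\big(M|Y|+|Z|\big)+M\sup_{\sigma}e^{-2\Lambda\sigma}|\psi| .
\]
In this norm the right side of \eqref{V} has Lipschitz constant $O(M^{-1}+M\Lambda^{-1})$. It is a contraction if we choose first $M$ and then $\Lambda$ large.

The Picard iterates starting from zero are smooth. We show by induction on $j$ that they are bounded in $C^j$. Differentiate \eqref{V} $j$ times. The derivatives of order $j$ of the previous iterate enter linearly, with bounded coefficients, and in the same positions as in \eqref{V}. All other terms, including those from the limits of integration, contain only derivatives of lower order. Let $N_l$ be the weighted norm of the derivatives of order $j$ of the $l$-th iterate, with $M$ and $\Lambda$ large in terms of $j$. Then $N_{l+1}\le\frac12N_l+C_j$, so $N_l$ is bounded. Hence the limit of the iterates is smooth.

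The contraction estimate also holds on the two subsets in the statement, since \eqref{V} restricts to a closed system on each of them. Two continuous solutions take values in a compact set, on which the $\Phi_i$ are Lipschitz. This gives uniqueness in general.
\end{proof}

\end{document}
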